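\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ga}{\mathrm{Ga}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Busemann functions from Poisson points]{A Poisson representation of the Busemann process in the exactly solvable corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Busemann function, corner growth model, exceptional direction, inverse-gamma polymer, Poisson process, stationary horizon, total positivity}
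\subjclass[2020]{60K35, 60K37}

\begin{abstract}
The Busemann process of the exponential corner growth model couples the stationary versions of the model for all directions of growth. Its distribution has been described for finitely many directions at a time, and as a process in the direction on a single edge. We describe it in all directions and on all edges of a quadrant at once. Almost surely it is given by a first-passage formula in independent planar Poisson processes of intensities $1,2,3,\dotsc$, and these processes and the weights determine each other. The first Poisson process lists the exceptional directions, each marked by the cost of keeping two semi-infinite paths disjoint. We also prove the representation for the inverse-gamma polymer, and we construct the stationary horizon from Poisson points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The Busemann process of the corner growth model}
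The corner growth model (CGM) puts i.i.d.\ weights on $\Z^2$ and maximizes their sum along up-right paths. With exponential weights it is a solvable member of the Kardar--Parisi--Zhang class. Its Busemann function $B^a_{x,x'}$ is the limiting difference of the last-passage values to $x'$ and $x$ from a point that recedes in a direction indexed by $a\in(0,1)$. For a single $a$, the law of $B^a$ is that of the stationary CGM. Geodesics fail to be unique only in random directions, so their study requires the whole process $a\mapsto B^a$.

Fan and Sepp\"al\"ainen \cite[Theorem 3.2]{FS} found the joint law of $B^{a_1},\dotsc,B^{a_d}$ on a horizontal line, as the image of independent i.i.d.\ sequences under queueing maps. Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} found the joint law on a $k\times\ell$ box, in terms of last passage on a $(k+d-1)\times(\ell+d-1)$ grid. Both results are identities in distribution for finitely many directions, and their random input grows with $d$. As far as we know, an explicit construction in the continuous parameter $a$ has been available only on a single edge \cite[Theorem 3.4]{FS}.

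\subsection*{Busemann functions from Poisson points}
We give such a construction on an entire quadrant. We show that the weights determine independent Poisson processes $\Pi_1,\Pi_2,\dotsc$ on $(0,1)\times(0,\infty)$, with $\Pi_m$ of intensity $m\,dt\,ds$, such that almost surely, for all $a$, $k$ and $\ell$,
\begin{equation}\label{axes}
\begin{aligned}
B^a_{-k\e_1,0}&=\min\{s_1+\dots+s_k:\ (t_m,s_m)\in\Pi_m,\ t_k<\dots<t_1<a\},\\
B^a_{-\ell\e_2,0}&=\min\{s_1+\dots+s_\ell:\ (t_m,s_m)\in\Pi_m,\ a\le t_1<\dots<t_\ell\}.
\end{aligned}
\end{equation}
Off the axes the chains are replaced by rectangular tableaux, and the weights can be recovered from the Poisson points (Theorem \ref{main}). The first coordinates of the points of $\Pi_1$ are the exceptional directions. The second coordinates measure the weight that two disjoint paths must give up in order to share that direction (Theorem \ref{gapthm}). Theorem \ref{polymer} is the representation at positive temperature, and Theorem \ref{SH} carries it to the universal scaling limit.

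The proof rests on an associative product of arrays under which the laws of i.i.d.\ exponential arrays form a convolution semigroup. Factoring the environment into two arrays amounts to computing one Busemann function. Factoring it into infinitesimal pieces produces the Poisson points. Only the law of $B^a$ for one $a$ at a time is used as input.

\subsection*{Analogues in the directed landscape}
Dauvergne and Vir\'ag \cite{DV} use multi-path Busemann functions to construct an almost sure bijection between the directed landscape on a half-plane and a sequence of Brownian motions. Theorem \ref{main} is a bijection in the same spirit, and the arrays $L^{[0,a)}$ of Section \ref{s:proofs} play the role of their Busemann shear. Here the independent noise is indexed by direction instead of space. The gap in Theorem \ref{gapthm} is a lattice version of the Busemann gap function of Dauvergne and Pankratov \cite{DP}, who study it as a function of the starting point.

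\subsection*{Past work}
\emph{Busemann functions and geodesics.} Uniqueness and coalescence of geodesics in a fixed direction are due to Ferrari and Pimentel \cite{FP} and Coupier \cite{Cou}. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} showed that the discontinuities of the Busemann process form a countable dense set and are the directions of non-uniqueness. Bates and Shen \cite{BS} proved negative association across directions.

\smallskip
\emph{Joint distributions in other models.} The queueing method of \cite{FS} goes back to Ferrari and Martin \cite{FM}. Bates, Fan and Sepp\"al\"ainen \cite{BFS} extended it to the inverse-gamma polymer, including a Poisson description on one edge. The stationary horizon was introduced by Busani \cite{Bus} and by Sepp\"al\"ainen and Sorensen \cite{SS}.

\smallskip
\emph{Total positivity.} The matrix factorizations of Section \ref{s:alg} and their min-plus versions belong to the theory of Lusztig \cite{Lus} and Berenstein, Fomin and Zelevinsky \cite{BFZ}. See Noumi and Yamada \cite{NY} for their connection with last passage, and Chhaibi \cite{Chh} for gamma-distributed Lusztig parameters. Jump rates proportional to a level index also appear in the backward Hammersley process of Petrov and Saenz \cite{PS}, which changes the time parameter of TASEP.

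\subsection*{Organization of the paper}
Section \ref{s:prel} sets up the model and Section \ref{s:res} states the results. Section \ref{s:alg} develops the product of arrays deterministically, and Section \ref{s:rand} applies it to random arrays. The theorems are proved in Section \ref{s:proofs}. Appendix \ref{app} records the distributional identity that we use.

\subsection*{Notation and conventions}
Let $\e_1=(1,0)$, $\e_2=(0,1)$ and $Q=\Z_{\ge0}^2$, and let $|z|$ be the $\ell^1$ norm. An \emph{array} is a family $g=(g_{ij})$ indexed by $Q$. Its row $j$ is $(g_{ij})_{i\ge0}$ and its column $i$ is $(g_{ij})_{j\ge0}$. The law $\Exp(\alpha)$ has rate $\alpha$, and $\Ga(\alpha)$ is the gamma law with shape $\alpha$ and rate $1$. An array with i.i.d.\ $\Exp(\alpha)$ entries has law $\nu_\alpha$.

\section{Preliminaries}\label{s:prel}

\subsection{Busemann functions in the corner growth model}
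Let $(Y_x)_{x\in\Z^2}$ be i.i.d.\ $\Exp(1)$. For $x\le x'$, let $G_{x,x'}$ be the largest total weight of an up-right path from $x$ to $x'$, endpoints included. For $a\in(0,1)$ put
\[
\xi(a)=\frac{(a^2,(1-a)^2)}{a^2+(1-a)^2}.
\]
The next theorem is \cite[Theorem 4.2]{Sep18}. See also \cite[Theorem 2.1]{FS}, where the parameter is $\rho=1/a$.

\begin{theorem}\label{known}
There is a process $\{B^a_{x,x'}:a\in(0,1),\ x,x'\in\Z^2\}$, stationary under lattice shifts, with these properties.

{\rm(i)} Almost surely, for all parameters and points,
\[
B^a_{x,x'}+B^a_{x',x''}=B^a_{x,x''}\quad\text{and}\quad Y_x=B^a_{x-\e_1,x}\wedge B^a_{x-\e_2,x}.
\]
As functions of $a$, $B^a_{x-\e_1,x}$ is nonincreasing, $B^a_{x-\e_2,x}$ is nondecreasing, and both are left-continuous.

{\rm(ii)} For fixed $a$, $B^a_{x-\e_1,x}\sim\Exp(a)$ and $B^a_{x-\e_2,x}\sim\Exp(1-a)$. The increments of $B^a$ along a down-right path are independent.

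{\rm(iii)} For fixed $a$, almost surely $B^a_{x,x'}=\lim_n(G_{v_n,x'}-G_{v_n,x})$ whenever $v_n/n\to-\xi(a)$.
\end{theorem}

We work in the third quadrant, with coordinates $z\in Q$:
\[
y_z=Y_{-z},\qquad G(z)=G_{-z,0},\qquad b^a(z)=B^a_{-z,0}.
\]
Right limits in $a$ are written $b^{a+}$ and $B^{a+}$. Each $\phi\in\{b^a,b^{a+}\}$ satisfies
\begin{equation}\label{rec}
\phi(0)=0,\qquad \phi(z+\e_1)\wedge\phi(z+\e_2)=\phi(z)+y_z .
\end{equation}
By (iii), $b^a=\mathcal B^a(y)$ almost surely, for a measurable map $\mathcal B^a$ on arrays. By (ii) and (iii), for fixed $a,k,\ell$,
\begin{equation}\label{box}
\begin{gathered}
\text{the weights $(y_{ij})_{i<k,\,j<\ell}$ and the increments of $b^a$ along the sides}\\
\text{$\{i=k\}$ and $\{j=\ell\}$ of $[0,k]\times[0,\ell]$ are mutually independent.}
\end{gathered}
\end{equation}
Indeed, these increments depend only on weights with $i\ge k$ or $j\ge\ell$.

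The shape theorem \cite[Theorem 5.1]{Mar} says that almost surely $G(z)=\Lambda(z)+o(|z|)$, where $\Lambda(v)=(\sqrt{v_1}+\sqrt{v_2})^2$. Put $\Lambda_a(v)=v_1/a+v_2/(1-a)$. By the Cauchy--Schwarz inequality $\Lambda_a\ge\Lambda$, with equality only on the ray through $\xi(a)$.

\begin{lemma}\label{lln}
Almost surely, for every $a$ and $\phi\in\{b^a,b^{a+}\}$, we have $\phi(z)=\Lambda_a(z)+o(|z|)$. Consequently, if $|z_n|=n$ and $\phi(z_n)-G(z_n)$ is bounded above, then $z_n/n\to\xi(a)$.
\end{lemma}

\begin{proof}
For fixed $a$, both $b^a(i,0)$ and $b^a(i,j)-b^a(i,0)$ are sums of i.i.d.\ exponentials. Exponential tail bounds and the Borel--Cantelli lemma give the asymptotics of each for all rational $a$. Each is monotone in $a$, which gives the first claim. Every limit point $v$ of $z_n/n$ then satisfies $\Lambda_a(v)\le\Lambda(v)$.
\end{proof}

\subsection{Semi-infinite paths}\label{s:paths}
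From now on a \emph{path} $\pi=(\pi_n)$ starts at $0$ and takes steps $\e_1,\e_2$ in $Q$. It has \emph{direction} $a$ if $\pi_n/n\to\xi(a)$. Two paths are \emph{disjoint} if they meet only at $0$. Define
\[
\loss(\pi)=\lim_{n\to\infty}\Bigl(G(\pi_n)-\sum_{r\le n}y_{\pi_r}\Bigr)\in[0,\infty].
\]
The sequence is nondecreasing, and the paths of zero loss are the semi-infinite geodesics. The \emph{gap} in direction $a$ is
\[
\gap(a)=\inf\{\loss(\pi)+\loss(\pi'):\ \pi,\pi'\text{ are disjoint and both have direction }a\}.
\]

For $\phi\in\{b^a,b^{a+}\}$ put $d_n(\phi,\pi)=\phi(\pi_n)-\sum_{r<n}y_{\pi_r}$. By \eqref{rec}, $d_n$ is nondecreasing from $d_0=0$, and there is a path on which it vanishes identically. Call such a path a $\phi$-geodesic. It follows that $\phi(z)\ge G(z)-y_z$, with equality on a $\phi$-geodesic. Hence
\begin{equation}\label{def}
d_n(\phi,\pi)\ge G(\pi_n)-\sum_{r\le n}y_{\pi_r},\quad\text{with equality if $\pi_n$ lies on a $\phi$-geodesic.}
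\end{equation}
Also $d_n(\phi,\pi)\ge\phi(\pi_n)-G(\pi_n)$. By Lemma \ref{lln}, a path with bounded $d_n(\phi,\pi)$ has direction $a$.

\subsection{Queues}
Take two sequences $I=(I_{i0})_{i\ge0}$ and $J=(J_{0j})_{j\ge0}$ and an array $h$. The equations of queues in series define further arrays inductively:
\begin{equation}\label{fliptrop}
g_{ij}=I_{ij}\wedge J_{ij},\qquad I_{i,j+1}=h_{ij}+(I_{ij}-J_{ij})^+,\qquad J_{i+1,j}=h_{ij}+(J_{ij}-I_{ij})^+.
\end{equation}
These are the \emph{min-plus} form of the following equations for positive numbers:
\begin{equation}\label{flip}
g_{ij}=I_{ij}+J_{ij},\qquad I_{i,j+1}=h_{ij}I_{ij}/g_{ij},\qquad J_{i+1,j}=h_{ij}J_{ij}/g_{ij}.
\end{equation}
That is, the operations $(+,\times,/)$ are replaced by $(\min,+,-)$, and $1$ is replaced by $0$. If $f$ is built from finitely many variables with $+,\times,/$, then its min-plus form is
\begin{equation}\label{trop}
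\lim_{\kappa\to\infty}-\kappa^{-1}\log f(e^{-\kappa s_1},\dotsc,e^{-\kappa s_n}).
\end{equation}
So an identity between such expressions remains true in min-plus arithmetic.

Write $g=\Phi(I,J,h)$ in either arithmetic. The entry $g_z$ involves only the $h_{z'}$ with $|z'|<|z|$. From \eqref{flip} we get $h_{ij}=I_{i,j+1}+J_{i+1,j}$ and $I_{ij}J_{i+1,j}=J_{ij}I_{i,j+1}$. Thus there is a unique \emph{potential} $\phi$ with
\begin{equation}\label{pot}
\phi(0)=1,\qquad \phi(z+\e_1)=I_z\phi(z),\qquad\phi(z+\e_2)=J_z\phi(z).
\end{equation}
It satisfies $\phi(z+\e_1)+\phi(z+\e_2)=g_z\phi(z)$. The min-plus form of this equation is \eqref{rec}, with $g$ in place of $y$.

\section{Poisson representation of the Busemann functions}\label{s:res}

\subsection{Tableaux of Poisson points}
Let $\Pi_1,\Pi_2,\dotsc$ be independent Poisson processes on $(0,1)\times(0,\infty)$, with $\Pi_m$ of intensity $m\,dt\,ds$. A point $(t,s)\in\Pi_m$ has \emph{time} $t$, \emph{cost} $s$ and \emph{level} $m$.

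A $k\times\ell$ \emph{tableau} assigns a point $(t_{pq},s_{pq})\in\Pi_{p+q+1}$ to each cell $(p,q)$ with $0\le p<k$ and $0\le q<\ell$, so that neighboring cells satisfy
\begin{equation}\label{order}
t_{p+1,q}<t_{pq}\qquad\text{and}\qquad t_{pq}<t_{p,q+1}.
\end{equation}
Let $S(k,\ell)$ be the least total cost of a $k\times\ell$ tableau, with $S(k,\ell)=0$ if $k\ell=0$.

A tableau \emph{pinned at $a$} assigns a point of $\Pi_{p+q}$ to each cell $(p,q)\ne(0,0)$ with $0\le p\le k$ and $0\le q\le\ell$. It satisfies \eqref{order} among these cells, and also $t_{10}<a$ and $a\le t_{01}$ when those cells are present. Let $S^a(k,\ell)$ be its least total cost.

These minima are attained. On each level the times are dense, and only finitely many points have cost below a given bound.

\subsection{Busemann functions on a quadrant}

\begin{theorem}\label{main}
On the probability space of the weights there exist independent Poisson processes $\Pi_m$, $m\ge1$, of intensities $m\,dt\,ds$, with these properties.

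{\rm(a)} Almost surely, for all $a\in(0,1)$ and all $k,\ell\ge0$,
\begin{equation}\label{mainf}
B^a_{-(k,\ell),0}=S^a(k,\ell)-S(k,\ell)\qquad\text{and}\qquad\sum_{p<k,\;q<\ell}Y_{-(p,q)}=S(k,\ell).
\end{equation}

{\rm(b)} The families $(\Pi_m)_{m\ge1}$ and $(Y_x)_{x\le0}$ generate the same $\sigma$-algebra, up to null sets.
\end{theorem}

By additivity, \eqref{mainf} gives $B^a_{x,x'}$ for all $x,x'\le0$. By stationarity it therefore determines the joint law of the weights and the Busemann process on $\Z^2$. The triangle $k+\ell\le n$ uses only $\Pi_1,\dotsc,\Pi_n$, however many directions are considered.

On the axes \eqref{mainf} reduces to \eqref{axes}. On one edge, $B^a_{-\e_1,0}$ is the least cost in $\Pi_1$ before time $a$. Read with $a$ decreasing, this record process is the jump process of \cite[Theorem 3.4]{FS}.

\subsection{Exceptional directions}
Call $a$ \emph{exceptional} if $B^{a+}_{x,x'}\ne B^a_{x,x'}$ for some $x,x'\in\Z^2$.

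\begin{theorem}\label{gapthm}
The following hold almost surely, for all $a\in(0,1)$.

{\rm(a)} If $(a,s)\in\Pi_1$, then $\gap(a)=s-Y_0$. If no point of $\Pi_1$ has time $a$, then $\gap(a)=\infty$.

{\rm(b)} The parameter $a$ is exceptional if and only if it is the time of a point of $\Pi_1$.
\end{theorem}

By \eqref{mainf}, $Y_0$ is the least cost in $\Pi_1$. So the pairs $(a,\gap(a))$, with $a$ exceptional, consist of one point $(a^*,0)$ with $a^*$ uniform, together with an independent rate one Poisson process on $(0,1)\times(0,\infty)$. The parameter $a^*$ is the direction of the competition interface, as in \cite[Section 2]{FS}.

\subsection{The inverse-gamma polymer}\label{s:poly}
Let the array $g$ have i.i.d.\ $\Ga(\theta)$ entries. Let $Z_{z,v}$ be the sum, over up-right paths from $z$ to $v$, of the product of $g_x^{-1}$ over the vertices $x\ne v$ of the path. Let $\Psi_1$ be the trigamma function. For $a\in(0,\theta)$, Georgiou, Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite[Theorem 4.1]{GRSY} proved the following.
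\begin{itemize}
\item The limit $\phi^a(z)=\lim Z_{z,v}/Z_{0,v}$ exists almost surely as $v\to\infty$ with $v_1/v_2\to\Psi_1(\theta-a)/\Psi_1(a)$.
\item The pair $(g,\phi^a)$ has the law of the pair $(g,\phi)$ produced by \eqref{flip} and \eqref{pot} from independent inputs $I_{i0}\sim\Ga(a)$, $J_{0j}\sim\Ga(\theta-a)$ and $h_{ij}\sim\Ga(\theta)$.
\item The ratios $\phi^a(z+\e_r)/\phi^a(z)$, $r=1,2$, are monotone in $a$.
\end{itemize}
We take the version that is left-continuous in $a$. The Busemann process of the polymer is $-\log\phi^a$.

\begin{theorem}\label{polymer}
There exist independent Poisson processes $\Pi_m$, $m\ge1$, on $(0,\theta)\times(0,\infty)$, of intensities $m\,dt\,s^{-1}e^{-s}ds$, that generate the same $\sigma$-algebra as $g$ up to null sets and have the following property. Let $\Sigma(k,\ell)$ and $\Sigma^a(k,\ell)$ be the sums of $\prod s_{pq}$ over all tableaux and all pinned tableaux, respectively. Then almost surely, for all $a,k,\ell$,
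\[
\phi^a(k,\ell)=\frac{\Sigma^a(k,\ell)}{\Sigma(k,\ell)}\qquad\text{and}\qquad\prod_{p<k,\;q<\ell}g_{pq}=\Sigma(k,\ell).
\]
\end{theorem}

In particular, $\phi^a(k,0)$ is an iterated integral of $k$ independent gamma subordinators.

\subsection{The stationary horizon}
Let $[\,\cdot\,]$ denote rounding toward zero. For $x\in\R$ and $|\mu|<u$ put
\begin{equation}\label{Hu}
H^u_\mu(x)=u^{-1}\bigl(\tfrac12B^a_{0,[xu^2]\e_1}-xu^2\bigr),\qquad a=\tfrac12(1-\mu/u).
\end{equation}
As $u\to\infty$, the finite-dimensional distributions of $H^u$ converge to those of the \emph{stationary horizon} $H$ \cite{Bus}. In this normalization $H_\mu$ is a standard two-sided Brownian motion with drift $\mu$. Up to scaling, $H$ is the Busemann process of the directed landscape on a line \cite{BSS}.

Now let $\Pi_m$ be independent Poisson processes on $\R\times(0,\infty)$ of intensities $m\,dt\,ds$. Let $F_k(r,t)$ be the least total cost of points $(t_m,s_m)\in\Pi_m$, $1\le m\le k$, with $r<t_k<\dots<t_1<t$. Define $F_k^*(r,t)$ in the same way with $r<t_1<\dots<t_k<t$. Put $F_0=F_0^*=0$.

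\begin{theorem}\label{SH}
For each $x\ge0$ and $\mu\in\R$, the limits
\[
X_\mu(x)=\lim_{u\to\infty}\bigl(xu-F_{[xu^2]}(-u,\mu)\bigr),\qquad X_\mu(-x)=\lim_{u\to\infty}\bigl(xu-F^*_{[xu^2]}(\mu,u)\bigr)
\]
exist in probability. The field $\{X_\mu(x):\mu,x\in\R\}$ has the finite-dimensional distributions of the stationary horizon.
\end{theorem}

We do not prove a version of Theorem \ref{main}(b) or of Theorem \ref{gapthm} for the directed landscape.

\section{A product of arrays}\label{s:alg}

This section is deterministic and is written in ordinary arithmetic. For an array $g$, let $\row g$ and $\col g$ be its row $0$ and its column $0$. Deleting them gives the arrays $g^\downarrow_{ij}=g_{i,j+1}$ and $g^\leftarrow_{ij}=g_{i+1,j}$. For positive arrays $L$ and $M$ define
\begin{equation}\label{prod}
L*M=\Phi(\row L,\ \col M,\ L^\downarrow*M^\leftarrow).
\end{equation}
This is a valid recursion, because the first $n+1$ antidiagonals of the left side involve only the first $n$ antidiagonals of $L^\downarrow*M^\leftarrow$. Let $\phi_{L,M}$ be the potential \eqref{pot} for the inputs in \eqref{prod}.

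A \emph{letter} is a pair $(m,s)$ with level $m\ge1$ and weight $s>0$. A \emph{word} is a totally ordered family of letters with finitely many on each level. Words can be concatenated, and $\sigma w$ denotes the word $w$ with all levels raised by one. The word $w(g)$ of an array has one letter $(i+j+1,g_{ij})$ for each site. Row $j$ precedes row $j+1$, and each row is listed in order of decreasing $i$.

Let $d\ge0$. Consider the assignments of a letter of $w$ of level $d+p+q+1$ to each cell $(p,q)$, $p<k$, $q<\ell$, such that \eqref{order} holds with position in $w$ in place of time. Let $T^{(d)}_w(k,\ell)$ be the sum, over these assignments, of the product of the weights. Write $T_w=T^{(0)}_w$.

\begin{proposition}\label{alg}
The following statements hold, and so do their min-plus forms.

{\rm(a)} $T_{w(g)}(k,\ell)=\prod_{p<k,\,q<\ell}g_{pq}$.

{\rm(b)} The product $*$ is associative. If $w=w(A_1)\dotsm w(A_N)$, then $T^{(d)}_w=T^{(d)}_{w(A_1*\dots*A_N)}$ for all $d$.

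{\rm(c)} Let $1\le r<N$, $L=A_1*\dots*A_r$ and $M=A_{r+1}*\dots*A_N$. Let
\[
\hat w=\sigma\bigl[w(A_1)\dotsm w(A_r)\bigr]\;(1,1)\;\sigma\bigl[w(A_{r+1})\dotsm w(A_N)\bigr].
\]
Then $T_{\hat w}(k+1,\ell+1)=\phi_{L,M}(k,\ell)\,T_w(k,\ell)$.
\end{proposition}

The proof uses upper unitriangular matrices indexed by $\Z_{\ge0}$. Let $x_m(s)$ be the identity matrix with an extra entry $s$ at position $(m-1,m)$. Then $x_m$ and $x_{m'}$ commute if $|m-m'|\ge2$. Let $U(w)$ be the ordered product of $x_m(s)$ over the letters of $w$. It is well defined because each upper left corner involves only finitely many letters. Write $U(g)=U(w(g))$ and $\sigma U=1\oplus U$, so that $U(\sigma w)=\sigma U(w)$.

\begin{lemma}\label{minor}
$T^{(d)}_w(k,\ell)$ is the minor of $U(w)$ with rows $d,\dotsc,d+k-1$ and columns $d+\ell,\dotsc,d+\ell+k-1$.
\end{lemma}

\begin{proof}
The minor of $x_m(s)$ with row set $A$ and column set $A'$ equals $1$ if $A'=A$. It equals $s$ if $A'$ is obtained from $A$ by moving $m-1\in A$ to $m\notin A$, and it vanishes otherwise. By the Cauchy--Binet formula, the minor of $U(w)$ is a sum over histories of $k$ excluding particles that start at $d,\dotsc,d+k-1$ and make $\ell$ jumps each.

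Put in cell $(p,q)$ the letter used for jump number $q+1$ of the particle that starts at $d+p$. This letter has level $d+p+q+1$. The second inequality in \eqref{order} says that each particle makes its jumps in order. The first says that its target site has been vacated.
\end{proof}

For a sequence $I=(I_i)$ let $R(I)=\dotsm x_2(I_1)x_1(I_0)$. This is the bidiagonal matrix with entries $I_i$ at $(i,i+1)$. For $J=(J_j)$ let $C(J)=x_1(J_0)x_2(J_1)\dotsm$. Then
\begin{equation}\label{peel}
U(g)=R(\row g)\,\sigma U(g^\downarrow)=\sigma U(g^\leftarrow)\,C(\col g).
\end{equation}
The first equality is the definition of $w(g)$. For the second, the letter of site $(0,j)$ has level $j+1$, while all later letters outside column $0$ have level at least $j+3$. So column $0$ can be moved to the end.

\begin{lemma}\label{hom}
$R(I)\,\sigma U(h)\,C(J)=U(\Phi(I,J,h))$ and $U(L)U(M)=U(L*M)$.
\end{lemma}

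\begin{proof}
Let $g=\Phi(I,J,h)$, $I'=(I_{i1})_{i\ge0}$ and $J'=(J_{0,j+1})_{j\ge0}$. Then $g^\downarrow=\Phi(I',J',h^\downarrow)$. We claim that
\begin{equation}\label{rowid}
R(I)\,\sigma R(\row h)\,x_1(J_{00})=R(\row g)\,\sigma R(I').
\end{equation}
Both sides vanish above the second superdiagonal. Comparing the entries at $(0,1)$, at $(i,i+1)$ for $i\ge1$, and at $(i,i+2)$ gives the conditions
\[
I_{00}+J_{00}=g_{00},\qquad I_{i0}+h_{i-1,0}=g_{i0}+I_{i-1,1},\qquad I_{i0}h_{i0}=g_{i0}I_{i1}.
\]
All three follow from \eqref{flip}.

Now $C(J)=x_1(J_{00})\,\sigma C(J')$, and $x_1$ commutes with every matrix $\sigma^2U$. Hence \eqref{peel} and \eqref{rowid} give
\[
R(I)\,\sigma U(h)\,C(J)=R(\row g)\,\sigma\bigl[R(I')\,\sigma U(h^\downarrow)\,C(J')\bigr].
\]
The $(n+1)\times(n+1)$ corner of $\sigma U$ is determined by the $n\times n$ corner of $U$. So induction on the size of the corner, for all inputs at once, shows that the right side is $R(\row g)\,\sigma U(g^\downarrow)=U(g)$.

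For the second identity, \eqref{peel} gives
\[
U(L)U(M)=R(\row L)\,\sigma\bigl[U(L^\downarrow)U(M^\leftarrow)\bigr]\,C(\col M).
\]
The same induction, together with the first identity, shows that this equals $U(L*M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
(a) In an admissible assignment, let $j(p,q)$ be the row of the site given to cell $(p,q)$. Levels decrease along each row of $w(g)$, so $j(p,q)<j(p,q+1)$ and hence $j(p,q)\ge q$. Also $j(p+1,q)\le j(p,q)$, and $j(0,q)\le q$ because cell $(0,q)$ has level $q+1$. Thus $j(p,q)=q$. The only admissible assignment gives each cell its own site.

(b) By (a) and Lemma \ref{minor}, $U(g)$ determines $g$. Both claims now follow from Lemmas \ref{minor} and \ref{hom}.

(c) Let $I=\row L$, $J=\col M$, $h=L^\downarrow*M^\leftarrow$, $g=L*M$ and $\phi=\phi_{L,M}$. By \eqref{peel} and Lemma \ref{hom},
\[
U(\hat w)=\sigma U(L)\,x_1(1)\,\sigma U(M)=\bigl[\sigma R(I)\,x_1(1)\bigr]\,\sigma\bigl[\sigma U(h)\,C(J)\bigr]=U(\hat g),
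\]
where $\hat g_{00}=1$, $\hat g_{i+1,0}=I_{i0}$, $\hat g_{0,j+1}=J_{0j}$ and $\hat g_{i+1,j+1}=h_{ij}$. By (a) and Lemma \ref{minor},
\[
T_{\hat w}(k+1,\ell+1)=\phi(k,0)\,\phi(0,\ell)\prod_{p<k,\,q<\ell}h_{pq}.
\]
The product of the ratios $h_{pq}/g_{pq}=I_{p,q+1}/I_{pq}$ over the same cells telescopes to $\phi(k,\ell)/(\phi(k,0)\phi(0,\ell))$. This proves (c).

All quantities in (a)--(c) are subtraction-free expressions in finitely many entries. The min-plus forms follow from \eqref{trop}.
\end{proof}

\section{Products of random arrays}\label{s:rand}

From here on the arithmetic is min-plus unless stated otherwise.

\begin{proposition}\label{factor}
Let $L\sim\nu_\alpha$ and $M\sim\nu_\beta$ be independent.

{\rm(a)} $L*M\sim\nu_{\alpha+\beta}$.

{\rm(b)} If $\alpha+\beta=1$, then $\phi_{L,M}=\mathcal B^\alpha(L*M)$ almost surely.

{\rm(c)} The pair $(L,M)$ is almost surely a measurable function of $L*M$.
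\end{proposition}

\begin{proof}
Suppose first that the inputs of \eqref{fliptrop} are independent, with $I_{i0}\sim\Exp(\alpha)$, $J_{0j}\sim\Exp(\beta)$ and $h\sim\nu_{\alpha+\beta}$. Apply Lemma \ref{burke} successively at the sites of $[0,k)\times[0,\ell)$, in lexicographic order. This shows that
\begin{equation}\label{burkebox}
\begin{gathered}
g_{ij}\sim\Exp(\alpha+\beta),\quad I_{i\ell}\sim\Exp(\alpha),\quad J_{kj}\sim\Exp(\beta)\qquad(i<k,\ j<\ell)\\
\text{are mutually independent.}
\end{gathered}
\end{equation}
In particular $g\sim\nu_{\alpha+\beta}$.

(a) We show by induction that the first $n$ antidiagonals of $L*M$ are i.i.d.\ $\Exp(\alpha+\beta)$. There is nothing to prove for $n=0$. The pair $(L^\downarrow,M^\leftarrow)$ has the law of $(L,M)$ and is independent of $(\row L,\col M)$. So the induction hypothesis applies to $h=L^\downarrow*M^\leftarrow$. Replacing the remaining entries of $h$ by independent $\Exp(\alpha+\beta)$ variables does not change the first $n+1$ antidiagonals of $\Phi(\row L,\col M,h)$. Now use \eqref{burkebox}.

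(b) By (a), the inputs in \eqref{prod} are as in the first paragraph. A solution of \eqref{rec} on $[0,k]\times[0,\ell]$ is determined by the weights in $[0,k)\times[0,\ell)$ and its increments along the sides $\{i=k\}$ and $\{j=\ell\}$. By \eqref{box} and \eqref{burkebox}, these data have the same law for $(y,b^\alpha)$ and for $(L*M,\phi_{L,M})$. So the two pairs are equal in law. Since $b^\alpha=\mathcal B^\alpha(y)$ almost surely, (b) follows. Compare the uniqueness statement in \cite[Theorem 4.1(i)]{GRSY}.

(c) Min-plus operations commute with multiplication by a positive constant, so we may assume $\alpha+\beta=1$. By (b), $L*M$ determines $\phi_{L,M}$, and hence all the $I_{ij}$ and $J_{ij}$. These give $\row L$, $\col M$, and the array $L^\downarrow*M^\leftarrow$, whose entries are $I_{i,j+1}\wedge J_{i+1,j}$. Repeat with $(L^\downarrow,M^\leftarrow)$ to obtain the next row of $L$ and the next column of $M$, and continue.
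\end{proof}

\section{Proofs of the results for Busemann functions}\label{s:proofs}

\subsection{The representation}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the weights from the Poisson points, and then invert the construction.

\smallskip
\emph{Step 1: arrays from Poisson points.} On an auxiliary probability space let $P_z$, $z\in Q$, be independent rate one Poisson processes on $(0,1)\times(0,\infty)$. Put $\Pi_m=\bigcup_{|z|=m-1}P_z$. This process has intensity $m\,dt\,ds$.

For an interval $E$, let $T^{(d)}_E(k,\ell)$ be the least cost of a $k\times\ell$ tableau with times in $E$ in which cell $(p,q)$ has level $d+p+q+1$. Define the array $L^E$ by
\[
\sum_{p<k,\;q<\ell}L^E_{pq}=T^{(0)}_E(k,\ell).
\]
It depends only on the points of $(\Pi_m)$ with times in $E$. So disjoint intervals give independent arrays.

Let $N$ be a power of $2$, and cut $[0,1)$ into the blocks $[(r-1)/N,r/N)$. Let $A_r$ be the array whose entry at $z$ is the least cost of a point of $P_z$ in block $r$. The $A_r$ are independent with law $\nu_{1/N}$. Let $E$ be a half-open interval with dyadic endpoints. For large $N$ it is a union of blocks. Let $w^N_E$ be the concatenation of the words $w(A_r)$ of these blocks, and let $L^{E,N}$ be the product of their arrays. Then $L^{E,N}\sim\nu_{|E|}$ by Proposition \ref{factor}(a).

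We claim that almost surely
\begin{equation}\label{stab}
T^{(d)}_{w^N_E}(k,\ell)=T^{(d)}_E(k,\ell)\quad\text{for all large $N$.}
\end{equation}
The left side is defined by the same minimization over Poisson points as the right side, except for the way two points are compared. They are compared first by block, and within a block by the order of their sites $z$ in the word of an array. Let $K=T^{(d)}_E(k,\ell)$. Only finitely many points on the relevant levels have cost at most $K$, and their times are distinct. For large $N$ they lie in different blocks, so the two orders agree on them. The two problems then have the same admissible assignments of total cost at most $K$. This proves \eqref{stab}.

For dyadic $a$, form $\hat w$ by inserting the extra letter, now of cost $0$, between the blocks that meet at $a$. The same argument shows that $T_{\hat w}(k+1,\ell+1)=S^a(k,\ell)$ for large $N$.

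By Proposition \ref{alg}(a),(b) and \eqref{stab}, each entry of $L^{E,N}$ eventually equals that of $L^E$. Passing to the limit in Proposition \ref{alg} gives, almost surely for all dyadic parameters,
\begin{gather}
L^E\sim\nu_{|E|},\qquad L^{[r,t')}=L^{[r,t)}*L^{[t,t')},\qquad T^{(d)}_E=T^{(d)}_{w(L^E)},\label{flow}\\
S^a(k,\ell)-S(k,\ell)=\phi_{L^{[0,a)},L^{[a,1)}}(k,\ell).\label{pin}
\end{gather}
Put $y=L^{[0,1)}$. Then $y\sim\nu_1$, and the second formula of \eqref{mainf} holds by definition. By \eqref{pin} and Proposition \ref{factor}(b), $S^a-S=\mathcal B^a(y)$ almost surely for all dyadic $a$.

\smallskip
\emph{Step 2: inversion.} Let $r<t$ be dyadic. By \eqref{flow} and Proposition \ref{factor}(c), $y$ determines $L^{[0,t)}$, which in turn determines $L^{[r,t)}$. The last identity in \eqref{flow}, with $k=\ell=1$ and $d=m-1$, says that
\[
\min\{s:(t',s)\in\Pi_m,\ t'\in E\}=\min_{|z|=m-1}L^E_z .
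\]
These minima determine $\Pi_m$. Indeed, the number of its points in $E\times(0,K]$ is the limit, as $N\to\infty$, of the number of blocks in $E$ whose minimum is at most $K$.

Thus $(\Pi_m)=\Theta(y)$ almost surely, for a measurable map $\Theta$. On the original probability space, define $(\Pi_m)=\Theta(y)$. The joint law of $y$ and $(\Pi_m)$ is then the one constructed in Step 1. This proves (b), and it proves (a) for dyadic $a$.

\smallskip
\emph{Step 3: all directions.} Fix $k,\ell$ and $[a_1,a_2]\subset(0,1)$. There is a pinned tableau with $t_{10}<a_1$ and $t_{01}>a_2$. Its cost bounds $S^a(k,\ell)$ on $[a_1,a_2]$, so only finitely many tableaux compete there. Each is admissible exactly for $a\in(t_{10},t_{01}]$, where an absent cell imposes no constraint. Therefore
\begin{equation}\label{step}
\begin{gathered}
a\mapsto S^a(k,\ell)\text{ is a left-continuous step function on $[a_1,a_2]$}\\
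\text{that jumps only at times of $\Pi_1$.}
\end{gathered}
\end{equation}
Since $b^a$ is also left-continuous, (a) holds for all $a$.
\end{proof}

\subsection{Exceptional directions and the gap}
For dyadic $a<c$ in $(0,1)$, let $s(a,c)=L^{[a,c)}_{00}$ be the least cost of $\Pi_1$ in $[a,c)$. Define
\[
D_n(a,c)=\min\bigl\{d_n(b^c,\pi)+d_n(b^a,\pi')\bigr\},
\]
where the minimum is over disjoint $n$-step paths with $\pi_1=\e_1$ and $\pi'_1=\e_2$.

\begin{lemma}\label{wron}
Almost surely $D_n(a,c)\le s(a,c)-Y_0$ for all $n\ge1$, with equality for large $n$.
\end{lemma}

\begin{proof}
Apply the map $s\mapsto e^{-\kappa s}$ to the entries of $L^{[0,a)}$, $L^{[a,c)}$ and $L^{[c,1)}$, and call the results $L$, $P$ and $M$. In ordinary arithmetic put
\[
g=L*P*M,\qquad\phi=\phi_{L*P,M},\qquad\psi=\phi_{L,P*M}.
\]
By \eqref{trop}, \eqref{flow} and \eqref{pin}, $-\kappa^{-1}\log$ of $g$, $\phi$ and $\psi$ converges to $y$, $b^c$ and $b^a$, respectively.

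Let $W(z,z')=\phi(z)\psi(z')-\phi(z')\psi(z)$. Then
\[
W(\e_1,\e_2)=(L_{00}+P_{00})(P_{00}+M_{00})-M_{00}L_{00}=P_{00}\,g_{00}.
\]
Both $\phi$ and $\psi$ solve $f(z)=g_z^{-1}(f(z+\e_1)+f(z+\e_2))$. Apply this equation repeatedly in both arguments of $W$, and use $W(z,z)=0$. The result is
\begin{equation}\label{LGV}
\frac{P_{00}}{g_{00}}=\sum_{(\pi,\pi')}\ \prod_{r<n}(g_{\pi_r}g_{\pi'_r})^{-1}\,\bigl[\phi(\pi_n)\psi(\pi'_n)-\phi(\pi'_n)\psi(\pi_n)\bigr],
\end{equation}
where the sum is over the pairs in the definition of $D_n$.

As $\kappa\to\infty$, the left side decays at the exponential rate $s(a,c)-Y_0$. The positive term of a pair decays at rate $d_n(b^c,\pi)+d_n(b^a,\pi')$. Dropping the negative terms proves the inequality.

Let $\delta=b^c-b^a$. The rate of the negative term of a pair exceeds that of its positive term by $\delta(\pi'_n)-\delta(\pi_n)$. This excess is nonnegative, because $\delta(z+\e_1)\le\delta(z)\le\delta(z+\e_2)$ by Theorem \ref{known}(i).

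Since $D_n$ is bounded, Lemma \ref{lln} gives $\pi_n/n\to\xi(c)$ and $\pi'_n/n\to\xi(a)$ along any choice of minimizing pairs. Hence
\[
\frac{\delta(\pi_n)}n\to(\Lambda-\Lambda_a)(\xi(c))<0,\qquad\frac{\delta(\pi'_n)}n\to(\Lambda_c-\Lambda)(\xi(a))>0 .
\]
For large $n$ the excess is therefore strictly positive for every minimizing pair. Then all negative terms in \eqref{LGV} have rate greater than $D_n$, and the right side has rate exactly $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapthm}]
(a) Let $(t,s)\in\Pi_1$ and fix $n$. By \eqref{step}, there are dyadic $a<t<c$ such that $b^a=b^t$ and $b^c=b^{t+}$ on $\{|z|\le n\}$. Since $s(a,c)\le s$, Lemma \ref{wron} gives disjoint $n$-step paths with
\[
d_n(b^{t+},\pi)+d_n(b^t,\pi')\le s-Y_0 .
\]
As $d_n$ is nondecreasing, compactness gives an infinite disjoint pair that satisfies this bound for every $n$. By Section \ref{s:paths}, both paths have direction $t$ and their total loss is at most $s-Y_0$.

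Conversely, let $t\in(0,1)$ be arbitrary. Let $\pi,\pi'$ be disjoint paths of direction $t$, with $\pi_1=\e_1$. Take dyadic $a<t<c$. A $b^c$-geodesic $\gamma$ has direction $c$. So it meets $\pi$ for the last time at some index $r$, and afterwards it stays strictly on the $\e_1$ side of $\pi$. Since $\pi_1=\e_1$, we have $r\ge1$.

Let $\tilde\pi$ follow $\pi$ up to index $r$ and $\gamma$ thereafter. By the equality case of \eqref{def},
\[
d_n(b^c,\tilde\pi)\le d_r(b^c,\pi)\le\loss(\pi)\quad\text{for all $n$.}
\]
Modify $\pi'$ in the same way with a $b^a$-geodesic. Each path has moved away from the other, so the new paths are disjoint. By Lemma \ref{wron},
\[
\loss(\pi)+\loss(\pi')\ge s(a,c)-Y_0 .
\]
As $a\uparrow t$ and $c\downarrow t$, $s(a,c)$ tends to $s$ if $(t,s)\in\Pi_1$, and to $\infty$ if $t$ is not a time of $\Pi_1$. This proves (a).

(b) Let $V_x$ be the set of discontinuities of $a\mapsto B^a$ on the edges of the quadrant $\{x'\le x\}$. By \eqref{step}, $V_0$ consists of times of $\Pi_1$. For the converse put
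\[
K_k(t)=T^{(0)}_{[0,t)}(k,1)-T^{(1)}_{[0,t)}(k-1,1).
\]
If $(t,s)\in\Pi_1$, we can append this point to a chain on levels $k,\dotsc,2$ in \eqref{axes}. Thus
\begin{equation}\label{jump}
b^t(k,0)-b^{t+}(k,0)\ge K_k(t)-s.
\end{equation}

By \eqref{flow}, $K_k(1)$ can be computed in the word $w(y)$. Fix $r<k$. In $T^{(1)}_{w(y)}(k-1,1)$ it is admissible to give cell $(p,0)$ the site $(p,1)$ for $p<r$ and the site $(p+1,0)$ for $p\ge r$. Hence
\[
K_k(1)\ge\max_{r<k}\sum_{i<r}(y_{i0}-y_{i1})\longrightarrow\infty\quad\text{almost surely,}
\]
because the sum is a nondegenerate symmetric random walk. By scaling, $K_k(t)\to\infty$ almost surely for each fixed $t$. This event involves only points before time $t$. By the Mecke formula it holds almost surely at all times of $\Pi_1$ simultaneously.

So \eqref{jump} shows that every time of $\Pi_1$ is a discontinuity on infinitely many edges of the horizontal half-axis. The symmetry $t\mapsto1-t$ in \eqref{axes} gives the same for the vertical half-axis. Therefore $V_0$ is the set of times of $\Pi_1$, and $V_0=V_{-\e_1}=V_{-\e_2}$. By stationarity, almost surely $V_x$ does not depend on $x$. This proves (b).
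\end{proof}

\subsection{The inverse-gamma polymer}

\begin{proof}[Proof of Theorem \ref{polymer}]
Use ordinary arithmetic, and replace $\Exp(\alpha)$ by $\Ga(\alpha)$ throughout. Proposition \ref{factor}(a) holds with the same proof, by the gamma case of Lemma \ref{burke}.

The result of \cite{GRSY} quoted in Section \ref{s:poly}, with $(a,\theta)=(\alpha,\alpha+\beta)$, then says that $(L*M,\phi_{L,M})$ has the law of $(g,\phi^\alpha)$. So $\phi_{L,M}$ is almost surely the limit of ratios of partition functions in $L*M$. This is the analogue of part (b), for all $\alpha,\beta>0$. Part (c) follows as before, now with $h_{ij}=I_{i,j+1}+J_{i+1,j}$.

Repeat the proof of Theorem \ref{main} with $P_z$ of intensity $dt\,s^{-1}e^{-s}ds$ and with blocks of length $\theta/N$. The entry of $A_r$ at $z$ is now the sum of the marks $s$ of $P_z$ in block $r$. It has law $\Ga(\theta/N)$.

Both sides of \eqref{stab} are now sums of products of marks over assignments of points to cells. For large $N$, a fixed assignment is admissible in the block order exactly when it is admissible in the time order. The sum over all assignments, admissible or not, is a finite product of almost surely finite sums. By dominated convergence, \eqref{stab} and its pinned version hold as limits. The limits are positive because times are dense. Then \eqref{flow} and \eqref{pin} follow, in multiplicative form, by continuity.

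In Step 2, the sum of the marks of $\Pi_m$ in $E$ equals $\sum_{|z|=m-1}L^E_z$. These sums determine the measure $\sum_{(t,s)\in\Pi_m}s\,\delta_t$, and hence $\Pi_m$. In Step 3, $\Sigma^a$ is left-continuous by dominated convergence.
\end{proof}

\subsection{The stationary horizon}

\begin{proof}[Proof of Theorem \ref{SH}]
The maps $(t,s)\mapsto(ct+c',s/|c|)$, $c\ne0$, preserve the law of $(\Pi_m)$. Fix $r<t<t'$ and let $a=(t-r)/(t'-r)$. By Theorem \ref{main},
\[
\bigl(F_k(r,t),F_k(r,t')\bigr)_{k\ge0}\overset d=\frac1{t'-r}\Bigl(b^a(k,0),\ \sum_{i<k}y_{i0}\Bigr)_{k\ge0}.
\]
This has three consequences.
\begin{enumerate}
\item[(F1)] $F_k(r,t)$ has mean $k/(t-r)$ and variance $k/(t-r)^2$.
\item[(F2)] $\Delta_k(r;t,t')=F_k(r,t)-F_k(r,t')$ is nondecreasing in $k$.
\item[(F3)] $|\mathrm{Cov}(F_k(r,t),F_k(r,t'))|\le\sqrt k/\bigl((t'-t)(t'-r)\bigr)$.
\end{enumerate}
The first follows from Theorem \ref{known}(ii) and the second from \eqref{rec}. For the third, write
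\[
b^a(k,0)=b^a(0,1)+[b^a(k,1)-b^a(0,1)]-[b^a(k,1)-b^a(k,0)].
\]
By \eqref{box}, the two brackets are independent of $\sum_{i<k}y_{i0}$. Apply the Cauchy--Schwarz inequality to the remaining term $b^a(0,1)\sim\Exp(1-a)$.

Fix $x>0$ and put $X^u_\mu=xu-F_{[xu^2]}(-u,\mu)$.

\smallskip
\emph{Step 1: differences converge.} Let $v>u$ and $k=[xv^2]$. Splitting a chain at time $-u$ gives
\[
F_k(-v,t)=\min_{0\le j\le k}\{C_j+F_j(-u,t)\},\qquad t>-u,
\]
where $C_j$ does not depend on $t$. If $j(t)$ is a minimizer, then for $t<t'$
\begin{equation}\label{sand}
\Delta_{j(t)}(-u;t,t')\le\Delta_k(-v;t,t')\le\Delta_{j(t')}(-u;t,t').
\end{equation}

Fix $\mu\in\R$ and $0<\varepsilon<x$, and let $j_\pm=[(x\pm\varepsilon)u^2]$. Take $(t,t')=(\mu,\mu+\sqrt u)$ and let $u\to\infty$. By (F1), uniformly in $v>u$, the variables $\Delta_k(-v;t,t')$ and $\Delta_{j_+}(-u;t,t')$ have bounded variances, and their means are $(x+o(1))\sqrt u$ and $(x+\varepsilon+o(1))\sqrt u$. So with probability tending to one the first is smaller than the second. On this event \eqref{sand} and (F2) give $j(\mu)<j_+$. The choice $(t,t')=(\mu-\sqrt u,\mu)$ gives $j(\mu)>j_-$ in the same way.

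Now fix $\mu<\mu'$ and use \eqref{sand} and (F2) once more. With probability tending to one, uniformly in $v>u$, both $X^v_{\mu'}-X^v_\mu$ and $X^u_{\mu'}-X^u_\mu$ lie in the interval
\[
\bigl[\Delta_{j_-}(-u;\mu,\mu'),\ \Delta_{j_+}(-u;\mu,\mu')\bigr].
\]
Its expected length tends to $2\varepsilon(\mu'-\mu)$. Since $\varepsilon$ is arbitrary, $X^u_{\mu'}-X^u_\mu$ is Cauchy in probability.

\smallskip
\emph{Step 2: values converge.} Let
\[
\bar X^{u,n}=\frac1n\sum_{i=1}^n\bigl(X^u_{\mu+i}-x(\mu+i)\bigr).
\]
For each $n$, $X^u_\mu-\bar X^{u,n}$ converges in probability by Step 1. By (F1) and (F3),
\[
\limsup_{u\to\infty}\mathbb E\bigl[(\bar X^{u,n})^2\bigr]\le\frac xn+\frac1{n^2}\sum_{i\ne i'}\frac{\sqrt x}{|i-i'|},
\]
and the right side tends to $0$ as $n\to\infty$. Hence $X^u_\mu$ is Cauchy in probability. The limit defining $X_\mu(-x)$ exists by time reversal.

\smallskip
\emph{Step 3: identification.} Apply the map $(t,s)\mapsto(\tfrac12(1-t/u),2us)$, and let $a$ be as in \eqref{Hu}. By \eqref{axes}, jointly in $k$ and in finitely many $\mu$,
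\[
\bigl(F^*_k(\mu,u),\,F_k(-u,\mu)\bigr)\overset d=\frac1{2u}\bigl(B^a_{-k\e_1,0},\,B^a_{-k\e_2,0}\bigr).
\]
Take $k=[xu^2]$. Additivity gives
\[
xu-\frac{B^a_{-k\e_1,0}}{2u}=H^u_\mu(-x),\qquad
xu-\frac{B^a_{-k\e_2,0}}{2u}=H^u_\mu(x)-\frac{B^a_{-k\e_2,k\e_1}-4xu^2}{2u}.
\]
It remains to show that the last fraction tends to $0$ in probability. It has the law of $\zeta_u=(b^a(k,k)-4xu^2)/(2u)$. By Theorem \ref{known}(ii), $\mathbb E\zeta_u\to0$ and $\mathbb E\zeta_u^2$ is bounded.

We have $b^a(k,k)\ge G(k,k)-y_{kk}$, and $(G(k,k)-4k)/k^{1/3}$ is tight by \cite[Theorem 1.6]{Joh}. So the negative part $\zeta_u^-$ tends to $0$ in probability, and hence in $L^1$. Therefore $\mathbb E|\zeta_u|=\mathbb E\zeta_u+2\mathbb E\zeta_u^-\to0$.
\end{proof}

\appendix
\section{Exponential and gamma distributions}\label{app}

The following is the standard Burke property \cite{BCS,Sep12}.

\begin{lemma}\label{burke}
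Let $I\sim\Exp(\alpha)$, $J\sim\Exp(\beta)$ and $h\sim\Exp(\alpha+\beta)$ be independent. Then
\[
\bigl(h+(I-J)^+,\ h+(J-I)^+,\ I\wedge J\bigr)\overset d=(I,J,h).
\]
If instead $I\sim\Ga(\alpha)$, $J\sim\Ga(\beta)$ and $h\sim\Ga(\alpha+\beta)$ are independent, then
\[
\Bigl(\frac{hI}{I+J},\ \frac{hJ}{I+J},\ I+J\Bigr)\overset d=(I,J,h).
\]
\end{lemma}

\begin{proof}
In the first case $I-J$, $I\wedge J$ and $h$ are independent, and the last two have the same law. The map exchanges these two and keeps $I-J$ fixed. In the second case the same argument applies to $I/(I+J)$, $I+J$ and $h$.
\end{proof}

\end{document}
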